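\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathscr G}
\newcommand{\HH}{\mathscr H}
\newcommand{\N}{\mathscr N}
\newcommand{\D}{\mathscr D}
\newcommand{\db}{\bar\partial}

\title{Causal geometries, focusing, and holomorphic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Raychaudhuri--Sachs theorem of Holland and Sparling is put into a sharp form that depends only on the null cones and needs neither completeness nor an energy condition. Equality is governed by their Weyl tensor, and the geometries in which equality holds everywhere are characterized. In dimension $n\ge4$, a simply connected causal geometry with closed skies and oscillatory null geodesics is Weyl-flat if and only if it covers a compact totally real submanifold of a complex vector space, with the null geodesics bounding holomorphic discs of Maslov index $n$. No symmetry, analyticity or causality condition is assumed. Near the Einstein static universe these geometries are exactly those given by arbitrary small deformations of the Lie sphere in $\C^n$, and some of them have no infinitesimal symmetry.
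\end{abstract}

\maketitle

\section{Introduction}
The Weyl tensor plays two parts in general relativity. By the theorem of Weyl and Schouten, it vanishes precisely when space-time is locally conformally flat. By the equations of Raychaudhuri and Sachs, it is also the source of the shear that hastens the focusing of light, on which the singularity theorem of Penrose rests. Holland and Sparling \cite{HS} considered causal geometries, in which the null cones need not be quadratic. They proved that there is still a Weyl tensor $W$, depending on the cones alone. They also proved that a hypersurface orthogonal congruence has non-negative expansion along a future complete null geodesic on which the energy is positive. In this second theorem, both the hypotheses and the conclusion refer to a chosen defining function of the cones.

Both results have since been developed. Singularity theorems for Finsler space-times were proved by Minguzzi \cite{Min} and by Aazami and Javaloyes \cite{AJ}, and weighted versions by Lu, Minguzzi and Ohta \cite{LMO}. Makhmali \cite{Mak} solved the local equivalence problem for causal geometries, and showed that $W=0$ corresponds locally to a $\beta$-integrable Lie contact structure on the space of null geodesics. Inagaki, Javaloyes and Mar\c cal \cite{IJM} show that the static space-time of a Finsler metric has $W=0$ exactly when the metric has scalar flag curvature. So the Weyl--Schouten theorem fails for causal geometries, and one may ask what takes its place globally.

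Our first result, Theorem \ref{focusing}, removes the defining function from the focusing theorem. Every null geodesic carries a canonical projective parameter, and this gives a lower bound for the expansion that holds with no energy or completeness hypothesis. In particular a light cone focuses within one projective period, and it takes the whole period only if $W$ vanishes along the way. This step is elementary. It combines Sturm comparison, used in relativity by Tipler \cite{Tip} and in Riccati form by Fewster and Galloway \cite{FG}, with the projective parameter of Markowitz \cite{Mar} and of Agrachev and Zelenko \cite{AZ}.

Our principal result, Theorem \ref{main}, describes the case of equality in every dimension $n\ge4$. Such a geometry, if simply connected, covers a compact totally real submanifold of some $\C^K$, and its null geodesics are the boundaries of holomorphic discs of Maslov index $n$. The converse also holds.

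The simplest example is the Einstein static universe $\R\times S^{n-1}$. The map $(t,x)\mapsto e^{it}x$ makes it the universal cover of the Lie sphere
\[P_0=\{e^{it}x: t\in\R,\ x\in S^{n-1}\}\subset\C^n.\]
The null geodesic $(t,\,p\cos t+q\sin t)$ goes to the boundary $\zeta=e^{2it}$ of the disc
\begin{equation}\label{standard}
\zeta\mapsto a+\zeta\bar a,\qquad a=\tfrac12(p+iq),\qquad a\cdot a=0,\quad |a|^2=\tfrac12 .
\end{equation}
Our third result, Theorem \ref{deform}, is that every small deformation of $P_0$ in $\C^n$ carries a Weyl-flat causal geometry, and that all the nearby cases of equality arise in this way. The data are free functions, subject to no differential equation. Some of the resulting geometries have no infinitesimal symmetry, so they are neither quadratic nor stationary.

The use of holomorphic discs follows LeBrun and Mason \cite{LM,LeB}. The passage from discs to cones is a real analogue of the theory of minimal rational tangents of Hwang and Mok; see \cite{HN}. The difficulty lies in the opposite direction. In the work of LeBrun and Mason the discs fill out a complex manifold. Here they fill out only an abstract Levi degenerate CR manifold, of the kind studied locally by Gregorovi\v c \cite{Gre}, and we must produce CR functions that are smooth up to its boundary. A related problem for transport twistor spaces is treated in \cite{BMP}. We follow the scheme of the embedding theorem of Boutet de Monvel \cite{BdM}, with Gaussian beams \cite{Ral} in place of peak functions. The necessary closed range theorem is proved in the appendix.

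One issue remains. We obtain $K=n$ near the Einstein universe, but we do not prove that one can always take $K=n$, even allowing immersions.

\section{Preliminaries}
\subsection{Causal geometries}
Let $M$ be a connected smooth manifold of dimension $n=m+2\ge3$. A \emph{causal geometry} \cite{HS} is a smooth conical hypersurface $\HH$ of the slit tangent bundle, fibred over $M$, which locally has a homogeneous defining function with non-degenerate Hessian in the velocities. We always take this Hessian to be Lorentzian.

Let $\pi:\G\to M$ be the bundle of rays of $\HH$. Its fibres are the \emph{skies}, and $\mathcal V=\ker d\pi$. The vectors at $[v]\in\G$ whose projections are tangent to the cone along $v$ form a hyperplane field $\Lambda$. The null geodesics are the integral curves of the unique line field in $\Lambda$ whose sections preserve $\Lambda$. On a local space $\N$ of null geodesics, $\Lambda$ descends to a contact distribution $\mathcal C$ of rank $2m$.

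The geometry has \emph{closed skies} if each $\HH_x$ is the cone over an ovaloid, that is, over a sphere $S^m$ with definite second fundamental form in an affine hyperplane. Vectors inside the cone are then timelike, and hyperplanes that miss it are spacelike.

\subsection{The projective parameter}
Fix a defining function. Along a null geodesic $\gamma$ it gives an affine parameter $t$, and a metric and connection on the umbral bundle $T_{\dot\gamma}\HH_x/\R\dot\gamma$. Write the tidal force of \cite{HS} as $S^\sharp=W-\kappa\operatorname{Id}$, with $W$ trace-free. Then $W$ is the Weyl tensor, and positive energy means $\kappa\ge0$. In a parallel orthonormal frame $e_1,\dots,e_m$, the space $\mathcal C_\gamma$ is the solution space of the Jacobi equation
\begin{equation}\label{jacobi}
J''+(\kappa-W)J=0,
\end{equation}
and its symplectic form is a multiple of the Wronskian \cite{HS,Mak}. The tangent space to the sky of $\gamma(t)$ is the subspace $\ell_t$ of solutions vanishing at $t$. We shall compare \eqref{jacobi} with the scalar equation
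\begin{equation}\label{hill}
u''+\kappa u=0.
\end{equation}

Another defining function gives a parameter with $d\hat t=\omega^2dt$, and components $\hat J=NJ$ for some matrix function $N$. Neither Jacobi equation has a first-order term, which forces $N=\omega N_0$ with $N_0$ constant. Substitution gives
\[\hat\kappa=\omega^{-4}\bigl(\kappa+\omega(\omega^{-1})''\bigr),\qquad \hat W=\omega^{-4}N_0WN_0^{-1}.\]
So the solutions of \eqref{hill} transform by $\hat u=\omega u$. Their ratios, the \emph{projective parameters}, therefore depend only on $\HH$. So do the \emph{projective angles} $\psi=\arg(u_1+iu_2)$, where $u_1,u_2$ is a basis of real solutions, ordered so that $\psi$ increases.

\begin{definition}
The \emph{successor} $\tau(q)$ of $q\in\G$ is the next zero, if there is one, of a non-zero solution of \eqref{hill} vanishing at $q$. The geometry is \emph{oscillatory} if every point of $\G$ has a successor and a predecessor.
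\end{definition}

In an oscillatory geometry $\psi$ ranges over $\R$ on every null geodesic, and $\tau$ is the diffeomorphism $\psi\mapsto\psi+\pi$ of $\G$. By Sturm comparison, the geometry is oscillatory if, for some defining function, each null geodesic is complete and $\kappa$ has a positive lower bound on it.

\begin{lemma}\label{circle}
Suppose that $\mathcal C_\gamma\otimes\C=\C^2\otimes\C^m$ and $\ell_t\otimes\C=e(t)\otimes\C^m$, for an immersed curve $e(t)$ in $\C P^1$. Then $W=0$ along $\gamma$, and $e(t)$ is a M\"obius function of a projective parameter.
\end{lemma}

\begin{proof}
Work near $t_0$, and choose $t_1$ with $e(t_1)\ne e(t_0)$. Let the columns of $U$ be a basis of $\ell_{t_1}$. Then $U$ is invertible near $t_0$, and $U'U^{-1}$ is symmetric. The general solution of \eqref{jacobi} is $U(\xi+A\eta)$, where $A=\int_{t_0}^t(U^TU)^{-1}$. So $\ell_t$ is the graph of $-A(t)$ from $\ell_{t_0}$ to $\ell_{t_1}$. By hypothesis $A(t)=a(t)A'(t_0)$, where $a$ is a M\"obius function of $e$. After a constant change of basis, $U=\rho O$ with $\rho=(a')^{-1/2}$ and $O$ orthogonal. The symmetry of $U'U^{-1}$ gives $O'=0$. Hence $W=0$, and $\rho$ and $a\rho$ solve \eqref{hill}.
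\end{proof}

\section{The invariant Raychaudhuri--Sachs theorem}
A hypersurface orthogonal congruence containing $\gamma$ determines an invertible matrix solution $U$ of \eqref{jacobi}, with $U'U^{-1}=\theta/m+\sigma$ symmetric. Here $\theta$ is the expansion and $\sigma$ is the shear. Put $\rho=|\det U|^{1/m}$, so that $\theta=m\rho'/\rho$. Up to a constant factor, $\rho$ transforms like a solution of \eqref{hill}.

\begin{theorem}\label{focusing}
Let $\gamma:(a,b)\to M$ be a null geodesic of a causal geometry.
\begin{enumerate}
\item Suppose that $\gamma$ belongs to a hypersurface orthogonal congruence. Then \eqref{hill} has a positive solution $u_+$ with $\int^bu_+^{-2}=\infty$, unique up to scale, and
\[\theta-m\frac{u_+'}{u_+}\ \ge\ \frac1{\rho u_+}\int_t^b\tr(\sigma^2)\,\rho u_+ .\]
So the conformally invariant ratio $\rho/u_+$ is non-decreasing. If its derivative vanishes at $t_0$, then $\sigma$ and $W$ vanish on $[t_0,b)$.
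\item If $q\in\gamma$ has a successor, then it has a conjugate point at or before $\tau(q)$. The first conjugate point is $\tau(q)$ if and only if $W=0$ between $q$ and $\tau(q)$.
\end{enumerate}
\end{theorem}

If $b=\infty$ and $\kappa\ge0$, then $u_+$ is positive and concave, so $u_+'\ge0$ and $\theta\ge0$. This is the focusing theorem of \cite{HS}.

\begin{proof}
The matrix $B=U'U^{-1}$ satisfies $B'+B^2=W-\kappa$. So $W=0$ on any interval where $\sigma=0$. The trace of this equation shows that, for a solution $u$ of \eqref{hill},
\begin{equation}\label{wronskian}
w=\rho'u-\rho u'\quad\text{satisfies}\quad w'=-\tfrac1m\tr(\sigma^2)\rho u.
\end{equation}

Let $u_c$ vanish at $c<b$, with $u_c'(c)<0$. Then $w(c)>0$, and $w$ remains positive to the left of $c$ as long as $u_c$ does. At an earlier zero of $u_c$ we would have $w<0$. Hence $u_c>0$ on $(a,c)$, and there $mw(t)\ge\int_t^c\tr(\sigma^2)\rho u_c$. Normalize by $u_c(t_*)=1$. Positivity bounds $u_c'(t_*)$, so along a sequence $c\to b$ the $u_c$ converge to a positive solution $u_+$. Fatou's lemma gives the inequality. Since
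\[u_c=u_+\Bigl(1-\int_{t_*}^tu_+^{-2}\Big/\int_{t_*}^cu_+^{-2}\Bigr),\]
the convergence forces $\int^bu_+^{-2}=\infty$. An independent positive solution has the form $u_+(c_1+c_2\int u_+^{-2})$ with $c_2>0$, and its integral converges. This proves (1).

For (2), suppose there is no conjugate point strictly between $q$ and $\tau(q)$. The argument above applies on this interval to the solution with $U(q)=0$, $U'(q)=\operatorname{Id}$. Here $u_+$ is the solution vanishing at both ends. So $w\ge0$. But $w\to0$ at $q$, and $w'\le0$. Hence $w=0$, $\sigma=0$ and $W=0$. Conversely, if $W=0$, then $U$ is a multiple of $u_+\operatorname{Id}$.
\end{proof}

\section{The case of equality}
Let $\mathbb D$ be the closed unit disc. Let $P\subset\C^K$ be a compact $n$-dimensional submanifold which is totally real, meaning that $TP\cap iTP=0$.

\begin{definition}
A \emph{disc of index $n$} on $P$ is a smooth immersion $(\mathbb D,\partial\mathbb D)\to(\C^K,P)$, holomorphic in the interior, with the following property. The complex span of $TP$ along the boundary extends to a holomorphic subbundle $\mathcal T\subset\mathbb D\times\C^K$, smooth up to the boundary, and $TP$ has Maslov index $n$ in $\mathcal T$.

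A causal geometry on $P$ is \emph{spanned by discs} if there is a smooth family of such discs for which the tangent rays of the boundaries identify the bundle of boundary circles with $\G$, and the circles with the null geodesics.
\end{definition}

For $K=n$, the first condition just says that the disc has Maslov index $n$. This section is devoted to the following theorem.

\begin{theorem}\label{main}
Let $M$ be simply connected, of dimension $n\ge4$, with an oscillatory causal geometry having closed skies. The following are equivalent.
\begin{enumerate}
\item The first conjugate point of every $q\in\G$ is $\tau(q)$.
\item The Weyl tensor vanishes identically.
\item The geometry is the universal cover of a causal geometry, spanned by discs, on a compact totally real submanifold $P$ of some $\C^K$.
\end{enumerate}
In that case $\tau$ descends to $M$, and one may take $P=M/\langle\tau\rangle$.
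\end{theorem}

The restriction on the dimension is necessary. For $n=3$ the tensor $W$ always vanishes, but light cones do not refocus in the product of a time line with a triaxial ellipsoid.

Theorem \ref{focusing} shows that (1) and (2) are equivalent. The rest of the proof is divided into lemmas.

\subsection{From discs to the Weyl tensor}
The normal bundle $\mathcal T/T\mathbb D$ of a disc of index $n$ can be glued to its conjugate along the real subbundle $TP/T\partial\mathbb D$. The result is a holomorphic bundle $\mathcal N$ on $\C P^1$, of rank $m+1$ and degree $n-2=m$. Holomorphic normal fields with real boundary values extend to sections of $\mathcal N$ \cite{LeB}.

\begin{lemma}\label{discs}
If a geometry is spanned by discs, then $\mathcal N=\mathcal O(1)^m\oplus\mathcal O$ and $W=0$. The coordinate of each disc is a M\"obius function of a projective parameter on its boundary. In particular, the geometry is oscillatory.
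\end{lemma}

\begin{proof}
The variation fields of the family are holomorphic, with boundary values in $TP$, so they lie in $\mathcal T$. Thus $T_\gamma\N$ injects into $H^0(\mathcal N)$. Along the equator its image spans $\mathcal N$, and the image of $\mathcal C_\gamma$ spans the complexified umbral bundle. Hence $\mathcal C_\gamma$ generically generates a subbundle $\mathcal S=\bigoplus\mathcal O(k_j)$ of rank $m$, with all $k_j\ge0$.

Since $h^0(\mathcal S)\ge2m$, we have $\deg\mathcal S\ge m$. Since $\mathcal N/\mathcal S$ has a non-zero section, we have $\deg\mathcal S\le m$. So $\mathcal N/\mathcal S=\mathcal O$ and $H^0(\mathcal S)=\mathcal C_\gamma\otimes\C$. A non-zero solution of \eqref{jacobi} has no double zero. Therefore all $k_j\le1$, so $\mathcal S=\mathcal O(1)^m$ and the extension splits. Lemma \ref{circle} now applies to $H^0(\mathcal O(1))\otimes\C^m$.
\end{proof}

So (3) implies (2). For the rest of this section we assume (2).

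\subsection{Refocusing}
Over a small transversal to the null geodesics, choose $u_1,u_2$ and the frames $e_a$ smoothly. Put $\zeta=e^{2i\psi}$ and $Z_a=(u_2+iu_1)e_a$. Since $W=0$, the $Z_a$ and $\bar Z_a$ form a frame of $\mathcal C\otimes\C$, and $\ell_\psi\otimes\C$ is spanned by the $\bar Z_a+\zeta Z_a$. So, in the coordinates $(\gamma,\psi)$, the bundle $\mathcal V\otimes\C$ is spanned by fields
\[X_a=\bar Z_a+\zeta Z_a+\Gamma_a\partial_\zeta,\qquad \partial_\zeta=(2i\zeta)^{-1}\partial_\psi .\]

\begin{lemma}\label{polynomial}
The $\Gamma_a$, and the coefficients in $[X_a,X_b]=\sum c_{ab}^eX_e$, are polynomials in $\zeta$. In particular, $\tau$ permutes the skies.
\end{lemma}

\begin{proof}
The bracket $[X_a,X_b]$ lies in $\mathcal V\otimes\C$. Its projection to the transversal is
\[[\bar Z_a+\zeta Z_a,\bar Z_b+\zeta Z_b]+\Gamma_aZ_b-\Gamma_bZ_a,\]
where the bracket is taken at fixed $\zeta$. Let $\omega^b,\bar\omega^b$ be one-forms dual to the $Z_b,\bar Z_b$. As $m\ge2$, we may choose $b\ne a$. Applying $\omega^b-\zeta\bar\omega^b$, which annihilates $\ell_\psi$, expresses $\Gamma_a$ as a polynomial in $\zeta$. Applying $\bar\omega^e$ does the same for $c_{ab}^e$. So $\mathcal V$ is invariant under $\psi\mapsto\psi+\pi$.
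\end{proof}

\begin{lemma}\label{quotient}
The map $\tau$ generates a free, proper and cocompact action of $\mathbb Z$ on $M$. The null geodesics of the quotient are simple closed curves, and their lifts fibre $\G/\langle\tau\rangle$ over a compact manifold $\N$.
\end{lemma}

\begin{proof}
We first construct an immersed spacelike sphere $S^{n-1}$ through a given point $p$. Let $c(s)$ be a short timelike curve. Let $\gamma(s,v,\psi)$, for $v\in S^m$ and $0\le\psi\le\pi$, be the null geodesics from $c(s)$ to $\tau c(s)$. We can arrange that $p=\gamma(0,v_0,\psi_0)$ with $0<\psi_0<\pi$. The vectors $\partial_\psi\gamma$ and $(\sin\psi)^{-1}\partial_v\gamma$ are smooth on the closed interval, and span the tangent hyperplane of the cone. The vector $\partial_s\gamma$ is transverse to this hyperplane at $\psi=0$, hence for all $\psi$.

In this frame, let $\alpha$ and $\omega$ be the covectors dual to $\partial_s\gamma$ and $\partial_\psi\gamma$. On the cone, $\alpha\ge0$, with equality only along $\partial_\psi\gamma$. So $\alpha+\epsilon\omega$ is positive on the cone for small $\epsilon>0$. This covector is conormal to the hypersurface $s=\epsilon(\psi_0-\psi)$, which is therefore spacelike, uniformly up to its two vertices. Near a vertex, projection along a timelike direction turns $(v,\psi)$ into polar coordinates. So the hypersurface is there a Lipschitz graph, with slopes in a compact subset of the open convex set of spacelike slopes. Mollifying near the vertices gives the required sphere.

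Let $\N$ be the pullback of $\G$ to this sphere, and choose projective angles that vanish on $\N$. We obtain a local diffeomorphism $\Phi:\N\times\R\to\G$. By Lemma \ref{polynomial}, the slices $\psi\in\pi\mathbb Z$ are unions of lifted skies. So each component of the preimage of a sky lies in a slab $k\pi\le\psi<(k+1)\pi$. Being closed, it is compact.

It follows that a complete vector field on $\G$, tangent either to the skies or to the null geodesics, has a complete lift. These fields are bracket generating. By the orbit theorem \cite{Sus}, their images under the group generated by their flows span every tangent space. These images also have complete lifts. Composing their flows gives evenly covered neighbourhoods, so $\Phi$ is a covering. Since $\G$ is simply connected, $\Phi$ is a diffeomorphism.

Thus $\tau$ acts properly and cocompactly on $\G$, and so on $M$. It acts freely on $M$ because each sky lies in one slab. The sky of $p$ lies in $\psi=0$, so no null geodesic passes twice through $p$. As $p$ was arbitrary, the null geodesics of $M$ are injective, and those of the quotient are simple.
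\end{proof}

\subsection{The disc bundle}
From now on $P=M/\langle\tau\rangle$, and $\pi:\G\to P$ denotes its bundle of null rays. Choose a conformal structure on the plane bundle of solutions of \eqref{hill}, and use only conformal bases $u_1,u_2$. The different coordinates $\zeta$ are then related by rotations. So $\G$ is the boundary of a disc bundle $\D\to\N$, with fibres $D_\gamma=\{|\zeta|\le1\}$, and $y=1-|\zeta|^2$ is a global function. Choose a contact form $\alpha$ on $\N$, and scale the $Z_a$, so that
\begin{equation}\label{levi}
\alpha([Z_a,Z_b])=0,\qquad \alpha([Z_a,\bar Z_b])=-2i\delta_{ab}.
\end{equation}

By Lemma \ref{polynomial}, the $X_a$ extend polynomially over $\D$. Together with $\partial_{\bar\zeta}$ they span an involutive bundle $T^{0,1}$. It is independent of the frames, because the transition relations extend holomorphically from $|\zeta|=1$. Write $\db h$ for the collection of derivatives $\partial_{\bar\zeta}h$, $X_ah$, and call $h\in C^\infty(\D)$ a \emph{CR function} if $\db h=0$. Equivalently, $h$ is holomorphic on each disc and its boundary value is the pullback of a function on $P$.

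\begin{theorem}\label{projector}
There is a linear map $\Pi$ from $C^\infty(\D)$ to the CR functions such that, for every $k$, there are $l$ and $C$ with
\[\|h-\Pi h\|_{C^k}\le C\|\db h\|_{C^l}.\]
If a sequence of such geometries, with their auxiliary data, converges in $C^\infty$ to the geometry of $P_0$, then $l$ and $C$ can be chosen uniformly for all late terms.
\end{theorem}

The proof is given in the appendix.

\subsection{Gaussian beams}
Over $D_\gamma$, let $\mathcal T$ be the quotient of $T_\gamma\N\otimes\C\oplus\C\partial_\zeta$ by the span of the $X_a$. This is a holomorphic bundle of rank $n$, framed by $\partial_\zeta$, the $Z_a$ and the Reeb vector. On the boundary it is $TP\otimes\C$. Up to a triangular change of frame, $TP$ is spanned by $i\zeta\partial_\zeta$, the $i\zeta^{1/2}Z_a$ and the Reeb vector. So its Maslov index is $2+m=n$. The differential of a CR function is a holomorphic section of $\mathcal T^*$.

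\begin{lemma}\label{beams}
For each $\gamma\in\N$ there are $n$ CR functions whose differentials frame $\mathcal T^*$ over the closed disc $D_\gamma$. The CR functions separate the points of $P$.
\end{lemma}

\begin{proof}
We begin with an extension operator. Let $\chi$ equal $1$ near $0$ and vanish beyond $1/2$. For $f\in C^\infty(P)$, expand $\pi^*f=\sum c_k\zeta^k$ on each circle, and set
\[\tilde f=\sum_{k\ge0}c_k\zeta^k+\sum_{k<0}c_k\zeta^k\chi(|k|y)\in C^\infty(\D).\]
Then $\partial_{\bar\zeta}\tilde f$ is flat, that is, vanishes to infinite order, along $\G$. The function $X_a\tilde f$ vanishes on $\G$ and has flat $\bar\zeta$-derivative, so it is flat as well.

Next we solve the equations formally along $D_\gamma$. By \eqref{levi} there are Darboux coordinates $(z,w)\in\C^m\times\R$, centred at $\gamma$, with
\[\alpha=dw+i\sum(z_a\,d\bar z_a-\bar z_a\,dz_a),\qquad Z_a=\partial_{z_a}\text{ at }\gamma.\]
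Let $r$ be the distance from $\gamma$ in $\N$. Over the ring $\C[\zeta][[z,\bar z,w]]$ there are combinations $Y_a$ of the $X_b$ with $Y_a\bar z_b=\delta_{ab}$. They commute, by involutivity. So, for any $h$, the series
\[\hat h=\sum_I\frac{(-\bar z)^I}{I!}Y^Ih\]
is annihilated by all the $X_a$. We have $\hat\zeta=\zeta+O(r)$ and $\hat z_a=z_a-\zeta\bar z_a+O(r^2)$. For
\[h=w+i\bigl(w^2+|z|^2-\zeta\,\bar z\cdot\bar z\bigr),\]
a computation with the frame $\partial_{z_a}+i\bar z_a\partial_w$ gives $X_ah=O(r^2)$. Hence $\hat h=h+O(r^3)$. Note that
\begin{equation}\label{imh}
\Im h=w^2+\tfrac12|z-\zeta\bar z|^2+\tfrac12y|z|^2.
\end{equation}

Each such series is the Taylor series along $D_\gamma$ of some $\tilde f$. Indeed, by Borel's lemma it is realized along $\partial D_\gamma$ by a function on $\G$, whose vertical derivatives are flat there. Since $\gamma$ is embedded in $P$, the circle $\partial D_\gamma$ extends to a section of $\pi$ near $\gamma$. Restriction to this section gives $f$. So $\db\tilde f$ is flat along $\G\cup D_\gamma$.

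Let $\phi$ be the function on $P$ obtained in this way from $\hat h$, and let $\varrho$ be the distance from $\gamma$ in $P$. Since $(w,z-\zeta\bar z)$ are linear coordinates on the normal space of $\gamma$, formula \eqref{imh} gives $\Im\phi\ge c\varrho^2$ near $\gamma$. We choose $\phi$ so that this holds on all of $P$. We claim that
\begin{equation}\label{phase}
\Im\tilde\phi\ge c\,yr^2\quad\text{on a neighbourhood of }\G\cup D_\gamma .
\end{equation}
For $y$ bounded below and $r$ small, this follows from \eqref{imh}. For small $y$, put $\vartheta=\arg\zeta$ and $b=\Re\partial_\vartheta\pi^*\phi$. As $\Im\tilde\phi$ vanishes to second order on $D_\gamma$, Taylor's formula gives
\[\Im\tilde\phi=\Im\pi^*\phi+\tfrac12yb+O(y^2r^2).\]
Here $b=\Re(\zeta\bar z\cdot\bar z)+O(r^3)$, so $|db|\le Cr$. On $\pi^{-1}(\gamma)$ we have $w=O(r^2)$ and $z-\zeta\bar z=O(r^2)$, so $b=|z|^2+O(r^3)$ there. Moreover, at a point of $\gamma$, the covector $d\phi$ is real and its kernel is tangent to the cone along $\dot\gamma$. By strict convexity it has one strict sign on the rest of the cone. So $b\ge cr^2$ on all of $\pi^{-1}(\gamma)$. Since $\varrho\le Cr$, it follows that
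\[b\ge cr^2-C\varrho r\ge\tfrac12cr^2-C'\varrho^2\]
on $\G$. For small $y$ the term $\Im\phi\ge c\varrho^2$ absorbs the negative part, and \eqref{phase} follows.

Let $\chi_1$ be a cutoff supported where \eqref{phase} holds, and equal to $1$ near $\G\cup D_\gamma$. Consider the $n$ functions
\[h_\lambda=\chi_1\,\tilde f\,e^{i\lambda\tilde\phi},\]
where $\tilde f$ has Taylor series $1$, $\hat z_a$ or $\hat\zeta$. A function flat along $\G\cup D_\gamma$ is $O((yr^2)^k)$ for every $k$. So $\db h_\lambda=O(\lambda^{-\infty})$ in $C^\infty$ as $\lambda\to\infty$. By Theorem \ref{projector}, $\Pi h_\lambda=h_\lambda+O(\lambda^{-\infty})$.

Along $D_\gamma$, the Jacobian matrix of the $h_\lambda$ in the frame $\partial_w,\partial_{z_a},\partial_\zeta$ has entries $O(\lambda)$ and determinant $i\lambda$. This proves the first assertion. For the second, given $x\ne x'$ in $P$, choose $\gamma$ through $x$. If $x'\notin\gamma$, the first function tends to $1$ at $x$ and to $0$ at $x'$. If $x'\in\gamma$, the last function separates the two points.
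\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to deduce (3) from (2). By Lemma \ref{beams} and compactness, finitely many CR functions give a map $F:\D\to\C^K$ with $dF$ injective on $\mathcal T$ everywhere. So $F$ immerses each disc, and induces a totally real immersion of $P$. Adding finitely many more functions makes this an embedding. The bundles $dF(\mathcal T)$ show that the discs have index $n$.
\end{proof}

\section{Deformations of the Einstein universe}
\begin{theorem}\label{deform}
Let $n\ge4$.
\begin{enumerate}
\item Let $P\subset\C^n$ be any submanifold sufficiently $C^\infty$-close to $P_0$. The holomorphic discs attached to $P$ near the discs \eqref{standard} span a causal geometry $\HH_P$. It has closed skies, is oscillatory, and has $W=0$.
\item Consider an oscillatory causal geometry on $\R\times S^{n-1}$ with closed skies and $W=0$. If it is sufficiently $C^\infty$-close to the Einstein universe on $|t|\le2\pi$, then it is isomorphic to the universal cover of some $\HH_P$.
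\item A diffeomorphism $P\to P'$ carries $\HH_P$ to $\HH_{P'}$ if and only if it extends over each disc of the first family to a biholomorphism onto a disc of the second.
\item There are $P$ arbitrarily close to $P_0$ for which neither $\HH_P$ nor its universal cover has a non-zero infinitesimal symmetry.
\end{enumerate}
\end{theorem}

We use the following stability theorem \cite[Theorems 3 and 4]{LeB}; see also \cite{Glo}. Suppose an embedded holomorphic disc is attached to a maximal totally real submanifold, and $H^1(\C P^1,\mathcal N)=0$. Then the nearby attached discs form a manifold, whose tangent space is the space of real sections of $\mathcal N$. This family persists under small deformations of the submanifold. Being given by the implicit function theorem, it is locally unique and depends continuously on the deformation.

\begin{proof}
(1) The tangent space of $P_0$ at $e^{it}x$ is $e^{it}(i\R x\oplus x^\perp)$. So the discs \eqref{standard} have Maslov index $n$, and Lemma \ref{discs} gives $\mathcal N=\mathcal O(1)^m\oplus\mathcal O$. They form a compact family of dimension $2n-3=h^0(\mathcal N)$, which therefore persists on $P$. The splitting type persists too, since $H^1(\operatorname{End}\mathcal N)=0$. The tangent rays of the boundaries give an embedding of the circle bundle close to the standard one. Its image is a causal geometry with closed skies.

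We must check that the boundaries are its null geodesics. Put $\mathcal S=\mathcal O(1)^m\subset\mathcal N$. At a boundary point $\zeta$, the tangent hyperplane of the cone, modulo the ray, consists of the derivatives at $\zeta$ of the real sections vanishing at $\zeta$. So it is the real part of $\mathcal S_\zeta$. A section of $\mathcal N$ takes its value at $\zeta$ in $\mathcal S_\zeta$ if and only if it is a section of $\mathcal S$, and this condition is independent of $\zeta$. Thus $\Lambda$ is the preimage of a hyperplane field on the space of discs, and so the circles are the null geodesics. Now apply Lemma \ref{discs}.

(2) It suffices to treat the late terms of a sequence of such geometries that converges to the Einstein universe on $|t|\le2\pi$. The maps $\tau$ converge near $t=0$ to $(t,x)\mapsto(t+\pi,-x)$. The slice $t=0$ may serve as the spacelike sphere in Lemma \ref{quotient}. So the quotients and their disc bundles may be identified with those of $P_0$ in such a way that all the data converge smoothly.

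Let $h=a+\zeta\bar a:\D\to\C^n$. It is CR for the limit geometry, so $\db h\to0$ along the sequence. By Theorem \ref{projector}, $\Pi h\to h$ in $C^\infty$. Thus $\Pi h$ embeds the quotient as a submanifold $P$ close to $P_0$. It maps the null geodesics to the boundaries of a family of discs close to \eqref{standard}. By local uniqueness, this is the family that defines $\HH_P$.

(3) A diffeomorphism that extends in this way preserves oriented null geodesics, hence the cones. Conversely, an isomorphism preserves projective parameters. By Lemma \ref{discs} it is therefore a M\"obius map on each boundary circle.

(4) The conformal Killing fields of $P_0$ form $\mathfrak{so}(2,n)$. They are the restrictions of quadratic holomorphic vector fields on $\C^n$, the infinitesimal automorphisms of the Lie ball. Take a thin closed tube around one null geodesic. Outside it, take a finite set on which no non-zero conformal Killing field vanishes identically. Let $f\ge0$ be a small smooth function on $P_0$ whose zero set is the union of the tube and this finite set. Put $P=\{(1+f(z))z:z\in P_0\}$, so that $P\cap P_0=\{f=0\}$.

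The standard discs with boundary in the tube are still attached to $P$. So, near a point of the central geodesic, each cone of $\HH_P$ contains an open piece of the standard cone. An infinitesimal symmetry $\xi$ of $\HH_P$ is therefore conformal Killing near that point. By Liouville's theorem it agrees there with some $\xi_0\in\mathfrak{so}(2,n)$.

By (3), the components of $\xi$ extend holomorphically over every disc, as do those of $\xi_0$. So if $\xi-\xi_0$ vanishes on an open set, it vanishes on all the null geodesics meeting that set. Any two points are joined by a chain of null geodesics, so $\xi=\xi_0$ on $P$. The flow of $\xi_0$ then preserves $P\cap P_0$ and fixes its isolated points. Hence $\xi_0=0$. Finally, an infinitesimal symmetry of the universal cover commutes with $\tau$, so it descends to $P$.
\end{proof}

\appendix
\section{The tangential Cauchy--Riemann operator}
We prove Theorem \ref{projector}. The ingredients are the basic identity of Morrey and Kohn \cite{FK}, the model operators of edge geometry \cite{Maz}, the Witten Laplacian \cite{Wit}, elliptic regularization \cite{KN}, and the vector field method of Boas and Straube \cite{BS}.

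\subsection{The basic estimate}
A \emph{$b$-field} is a smooth complex vector field on $\D$ tangent to $\G$. An \emph{edge field} is a $b$-field that is tangent along $\G$ to the skies. Both classes are closed under brackets.

Put $\bar L_0=y\partial_{\bar\zeta}$ and $\bar L_a=X_a+c_a\partial_{\bar\zeta}$. Using a partition of unity, choose the $c_a$ so that the $\bar L_a$ are $b$-fields spanning a global subbundle. Let $\mathcal L$ be the module spanned by the $L_j$ and $\bar L_j$, $0\le j\le m$. Let $T$ be a real $b$-field lifting the Reeb field. Along $\G$ the $\bar L_a$ span $\mathcal V\otimes\C$. So $L_a-\bar\zeta\bar L_a$ vanishes on $\G$, and it equals $y$ times a lift of $Z_a$. It follows that $L_j,\bar L_j,yT$ is a local basis of the edge fields. By \eqref{levi},
\begin{equation}\label{brackets}
[L_j,\bar L_k]\equiv-2i\epsilon_{jk}\,yT\pmod{\mathcal L},
\end{equation}
where $\epsilon_{jk}=1$ if $j=k\ge1$, and $\epsilon_{jk}=0$ otherwise.

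Declare the $\bar L_j$ orthonormal. Use the measure $y^{\beta-1}$ times a smooth positive density, where $\beta>0$ will be large. For a $(0,1)$-form $u$, write $u_j=u(\bar L_j)$, $u'=(u_1,\dots,u_m)$ and
\[Q(u)=\|\db u\|^2+\|\db^*u\|^2.\]
The function $\varphi=-\log y$ is proper on the interior, with bounded edge derivatives. So, by cutting off and Friedrichs' lemma, smooth forms with compact support in the interior are dense in the domain of $Q$.

\begin{lemma}\label{basic}
For each sufficiently large $\beta$ there is a constant $C_0$ with
\[\|u\|^2+\sum_{j,k\ge0}\|\bar L_ju_k\|^2+\sum_{a,b\ge1}\|L_bu_a\|^2\le C_0\bigl(Q(u)+\|u'\|^2\bigr).\]
The map $u\mapsto u'$ is compact from the domain of $Q$ to $L^2_{\mathrm{loc}}$ of the interior.
\end{lemma}

\begin{proof}
Here $C$ denotes constants independent of $\beta$. A partition of unity on $\N$ costs $C\|u\|^2$, so we work in one frame. Put $E=\sum\|\bar L_ju_k\|^2$. Integration by parts gives
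\begin{align*}
2Q(u)+C\|u\|^2&\ge\sum_{j<k}\|\bar L_ju_k-\bar L_ku_j\|^2+\Bigl\|\sum_j\bar L_j^*u_j\Bigr\|^2\\
&=E+\sum_{j,k}\bigl([\bar L_k,\bar L_j^*]u_j,u_k\bigr).
\end{align*}
We have $\bar L_j^*=-L_j+\beta L_j\varphi+d_j$, with $d_j$ smooth and independent of $\beta$. So \eqref{brackets} gives
\[[\bar L_k,\bar L_j^*]=-2i\epsilon_{jk}yT+\beta\varphi_{jk}+R_{jk}.\]
Here $R_{jk}$ is a combination of $1$, $\bar L_l$ and $\bar L_l^*$ with smooth coefficients independent of $\beta$. The $\varphi_{jk}$ are bounded, and $\varphi_{00}=y^2\varphi_{\zeta\bar\zeta}=1$. The terms $R_{jk}$ contribute at most $C(E^{1/2}\|u\|+\|u\|^2)$.

Up to such an error and $C\beta\|u_a\|^2$, the same formula gives
\[(-2iyTu_a,u_a)=\frac1m\sum_b\bigl(\|\bar L_b^*u_a\|^2-\|\bar L_bu_a\|^2\bigr).\]
Since $1/m\le1/2$, we obtain
\[2Q(u)+C\|u\|^2+C\beta\|u'\|^2\ge\tfrac14E+\tfrac1m\sum_{a,b}\|\bar L_b^*u_a\|^2+\tfrac12\beta\|u_0\|^2.\]
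For large $\beta$ this is the estimate. One more integration by parts controls $L_0u'$. The fields in $\mathcal L$ and their first brackets span the tangent bundle of the interior. So the subelliptic estimate of H\"ormander \cite{Hor} bounds $u'$ locally in a Sobolev space of positive order, and Rellich's lemma applies.
\end{proof}

\subsection{The model at the boundary}
Let $S$ be an ovaloid in an affine hyperplane of $\R^n$. Let $g$ be its second fundamental form, regarded as a metric. For a covector $k$, define functions of $(s,v)\in\R\times S$ by
\[f=2e^sk\cdot v,\qquad \Phi=f-\beta s.\]

\begin{lemma}\label{model}
There are $c>0$ and $\beta_0$ such that, for $\beta\ge\beta_0$ and all $k$,
\[\|du\|^2+\|d^*u\|^2\ge c\|u\|^2\]
for one-forms on $(\R\times S,\,ds^2+g)$ with weight $e^{-\Phi}$. The constants are uniform over compact families of ovaloids.
\end{lemma}

\begin{proof}
Let $Q_f$ be the corresponding form on $S$, with weight $e^{-f}$. We first show that, for every affine function $f$ and one-form $w$ on $S$,
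\begin{equation}\label{slice}
Q_f(w)\ge c_0\int_S(1+|df|^2)|w|^2e^{-f}.
\end{equation}
With $\tilde w=e^{-f/2}w$, the Bochner formula reads
\[Q_f(w)=E+\int_S\bigl(\operatorname{Ric}+\nabla^2f-\tfrac12(\Delta f)g\bigr)(\tilde w,\tilde w),\qquad E=\int_S|\nabla\tilde w|^2+\tfrac14|df|^2|\tilde w|^2.\]
Because $f$ is affine and $g$ is the second fundamental form, $\nabla^2f=\frac1m(\Delta f)g+O(|df|)$. Integration by parts gives $|\int\Delta f\,|\tilde w|^2|\le2E$. Hence
\[Q_f(w)\ge\tfrac2mE-C\int(1+|df|)|\tilde w|^2\ge\tfrac1mE-C\int|\tilde w|^2.\]

It remains to exclude a sequence with $\int|\tilde w|^2=1$ and $Q_f(w)\to0$. Along it $E$ is bounded, so we may assume that $\tilde w$ converges in $L^2$. If the linear parts of the $f$ are unbounded, then $|df|\to\infty$ almost everywhere along a subsequence, and the limit is zero. If they are bounded, the limit is harmonic for a smooth weight, and is zero because $H^1(S^m)=0$. Either case is a contradiction, and \eqref{slice} follows.

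Now write $u=u_0\,ds+w$. The weighted Bochner formula on the product gives
\[\|du\|^2+\|d^*u\|^2\ge\int Q_f(w)e^{\beta s}ds+\|\partial_su_0\|^2+(fu_0,u_0)+2\Re(u_0\,d_Sf,w).\]
Also $\|\partial_su_0\|^2\ge((\frac14\Phi_s^2-\frac12\Phi_{ss})u_0,u_0)$. So the two middle terms are bounded below by the potential
\[\tfrac14(f-\beta)^2+\tfrac12f\ge\tfrac12\beta-\tfrac14.\]
By \eqref{slice} and the Cauchy--Schwarz inequality, the total is at least
\[c_0\|w\|^2+\bigl(\tfrac12\beta-\tfrac14-c_0^{-1}\bigr)\|u_0\|^2.\qedhere\]
\end{proof}

Consider the tube $\R^n+i\{e^sv\}\subset\C^n$. Under Fourier transformation in the real directions, its complex $\db$ becomes $e^{-f/2}\circ d\circ e^{f/2}$. So Lemma \ref{model} gives $Q(u)\ge c\|u\|^2$ on the tube, for the measure $e^{\beta s}\,ds\,dv\,dx$. Such a bound says that the $L^2$ complex is exact in degree one and that $\db$ has closed range on one-forms. It therefore survives, with a controlled constant, when the metric and the measure are replaced by equivalent ones.

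Now fix $\beta$ large enough for Lemma \ref{basic}, and for Lemma \ref{model} applied to all the cones $\HH_x$, $x\in P$.

\begin{lemma}\label{fredholm}
There are finitely many smooth forms $E_i$, compactly supported in the interior, such that
\[\|u\|^2\le C\Bigl(Q(u)+\sum|(u,E_i)|^2\Bigr).\]
\end{lemma}

\begin{proof}
If $\sum\chi_i^2=1$ and $\sum|\db\chi_i|^2\le\eta$, then
\begin{equation}\label{ims}
\sum Q(\chi_iu)\le Q(u)+\eta\|u\|^2.
\end{equation}
We claim that, for small $\eta$, we have $Q(u)\ge\eta\|u\|^2$ for all $u$ supported sufficiently near $\G$.

Use the radial collar, with coordinates $(x,v,y)$, where $x\in P$ and $v$ lies in the sky. For $R$ large in terms of $\eta$, there is a partition as in \eqref{ims} subordinate to boxes
\[\operatorname{dist}(x,x_i)\le R\epsilon_i,\qquad \epsilon_i/R\le y\le\epsilon_i.\]
It is obtained by cutting first in $\log y$ and then in $x$. So if the claim fails, there are forms $u^\nu$ supported in such boxes, with $\epsilon_\nu\to0$, $x_\nu\to x_\infty$, $\|u^\nu\|=1$ and $Q(u^\nu)\le2\eta$.

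Rescale by $x=x_\nu+\epsilon_\nu x'$, $y=\epsilon_\nu y'$, and multiply the measure and the forms by constants to keep the normalization. The edge fields are combinations of $\partial_v$, $y\partial_x$ and $y\partial_y$. So they converge smoothly on the fixed rescaled box, as does the measure. The extensions of the coordinate functions, constructed in the proof of Lemma \ref{beams}, have the form
\[\tilde x=x+iy\,\xi(x,v)+O(y^2),\qquad \xi=\tfrac12\pi_*\partial_\vartheta\in\HH_x,\]
and $\db\tilde x$ is flat along $\G$. So $x'+iy'\xi(x_\infty,v)$ identifies the limit CR structure with the tube over $\HH_{x_\infty}$. The limit metric and measure are translation invariant and homogeneous, hence equivalent to those considered above. So the limit form satisfies $Q_\infty(u)\ge c_1\|u\|^2$, with $c_1$ independent of $\eta$.

By Lemma \ref{basic}, $\|(u^\nu)'\|^2\ge C_0^{-1}-2\eta$. The subelliptic estimate is uniform for the converging frames, so a subsequence of $(u^\nu)'$ converges strongly. A weak limit $u$ then has $\|u\|^2\ge C_0^{-1}-2\eta$ and $Q_\infty(u)\le2\eta$. For small $\eta$ this is impossible, and the claim follows.

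Next take $\chi_1^2+\chi_2^2=1$, varying slowly in $\log y$, with $\chi_1$ supported near $\G$ and $\chi_2$ supported in the interior. Apply the claim to $\chi_1u$ and Lemma \ref{basic} to $\chi_2u$. By \eqref{ims},
\[\|u\|^2\le C\bigl(Q(u)+\|\chi_2u'\|^2\bigr).\]
Let $E_1,E_2,\dots$ be an orthonormal basis of $L^2$ consisting of test forms. If no finite number of them sufficed, there would be unit vectors tending weakly to zero with $Q\to0$. Then $\chi_2u'\to0$ by compactness, contradicting the last inequality.
\end{proof}

So the Laplacian $\Box$ associated with $Q$ has closed range and a finite-dimensional kernel $\mathcal K$. This kernel is isomorphic to the first $L^2$ cohomology.

\subsection{Regularity}
Let $B_1,\dots,B_p$ be real generators of the $b$-fields. They act on forms through unitary connections that are smooth on $\D$. Put $\|u\|_k^2=\sum_{|I|\le k}\|B^Iu\|^2$.

\begin{lemma}\label{fields}
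For every $\epsilon>0$ there are real $b$-fields $\Xi_0,\dots,\Xi_q$ with the following properties modulo $\mathcal L$. Each $B_l$ is a combination of the $\Xi_i$ with coefficients bounded by $C$. Each $[\Xi_i,\bar L_j]$ is a combination of the $B_l$ with coefficients bounded by $C\epsilon$. The numbers $q$ and $C$, and a bound for the $\Xi_i$ as $b$-fields, are independent of $\epsilon$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_q$ be real $b$-fields whose restrictions to $\G$ are lifts of vector fields spanning $TP$. Their brackets with edge fields are edge fields. Together with the edge fields they span the $b$-fields. In particular $T\equiv\sum a_i\xi_i+ayT$ modulo $\mathcal L$. So, near $\G$, the $\xi_i$ and $\mathcal L$ already span the $b$-fields.

Choose $\chi(y)$ with values in $[0,1]$, equal to $1$ near $0$, supported in $y<\epsilon$, and with $|y\chi'|\le\epsilon$. Put $\Xi_i=\chi\xi_i$ and $\Xi_0=(1-\chi)T$. The first property follows from $(1-\chi)B_l\equiv\alpha(B_l)\Xi_0$. For the second, $\chi[\xi_i,\bar L_j]$ is congruent to a bounded multiple of $\chi yT$, and $\bar L_j\chi=O(\epsilon)$. Finally $(1-\chi)[T,\bar L_j]\equiv0$, because $T$ preserves $\alpha$.
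\end{proof}

\begin{lemma}\label{regularity}
If $\Box u=g$ and all the norms $\|g\|_k$ are finite, then $\|u\|_k\le C_k(\|g\|_k+\|u\|)$ for every $k$.
\end{lemma}

\begin{proof}
Assume first that all the $\|u\|_k$ are finite. We bound
\[N_k=\|u\|_k^2+\sum_{|I|\le k}Q(B^Iu)\]
by induction, the case $k=0$ being clear. Put $\mathsf D=(\db,\db^*)$ and
\[R=N_{k-1}+\bigl(\|g\|_k+N_{k-1}^{1/2}\bigr)\|u\|_k.\]

Let $A$ be a product of $k$ real $b$-fields. Both $A$ and the operator $A^*-(-1)^kA$ of order $k-1$ have scalar principal symbols. So $[\mathsf D,A^*]A-A^*[\mathsf D,A]$ has order $2k-1$. Expanding $(Ag,Au)=(\mathsf Du,\mathsf DA^*Au)$ therefore gives
\begin{equation}\label{commute}
Q(Au)\le\|[\mathsf D,A]u\|^2+C_AR.
\end{equation}

For $w=B^Iu$ with $|I|=k-1$, Lemma \ref{basic} gives $\|\bar L_jw\|^2\le CN_{k-1}$. Integration by parts gives $\|L_jw\|^2\le C(\|\bar L_jw\|^2+\|w\|_1\|w\|)$. So any product of $k$ fields with one factor in $\mathcal L$, applied to $u$, has squared norm $O(R)$.

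Now use in turn the first property in Lemma \ref{fields}, Lemma \ref{fredholm}, and \eqref{commute} with the second property in Lemma \ref{fields}:
\[\|u\|_k^2\le C\sum_{|I|=k}\|\Xi^Iu\|^2+C_\epsilon R\le C\sum_{|I|=k}Q(\Xi^Iu)+C_\epsilon R\le C\epsilon^2\|u\|_k^2+C_\epsilon R.\]
Here $C$ depends on $k$ but not on $\epsilon$. Choosing $\epsilon$ small bounds $\|u\|_k$. Then \eqref{commute} with $A=B^I$ bounds $N_k$.

To remove the assumption, replace $\mathsf D$ by $\mathsf D_\delta=(\mathsf D,\delta B_1,\dots,\delta B_p)$, and solve
\[\mathsf D_\delta^*\mathsf D_\delta u_\delta+\sum(u_\delta,E_i)E_i=g+\sum(u,E_i)E_i.\]
By Lemma \ref{fredholm} this problem is coercive, uniformly in $\delta$, and $u_\delta\to u$ weakly as $\delta\to0$. For $\delta>0$ it is uniformly elliptic on a manifold with a cylindrical end, so all the $\|u_\delta\|_k$ are finite. The argument above applies to $\mathsf D_\delta$. The only new term is $C_\epsilon\delta^2\|u_\delta\|_k^2$, which is absorbed for small $\delta$. The bound passes to the limit.
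\end{proof}

\subsection{The projection}
\begin{lemma}\label{vanishing}
For the geometry of $P_0$, we have $\mathcal K=0$.
\end{lemma}

\begin{proof}
Here $\D$ has coordinates $(a,\zeta)$, and the components of $z=a+\zeta\bar a$ are CR functions. So is $\zeta=z\cdot z$, and hence $\Gamma_b=0$. Multiplication by $\zeta$ acts on the finite-dimensional first cohomology. It raises the weights of the circle action $z\mapsto e^{it}z$, so it is nilpotent. We show that it is also surjective.

Let $u$ be harmonic, hence smooth in the interior by Lemma \ref{regularity}. Using the Cauchy transform on the discs, subtract $\db$ of a test function so that $u_0=0$ near $\zeta=0$. The components $u(X_b)$ are then holomorphic in $\zeta$ there.

The slice $\zeta=0$ is the link of the cone over a smooth quadric $\mathcal Q$ of dimension $m\ge2$. It is strictly pseudoconvex, of dimension at least five, so its first Kohn--Rossi cohomology is finite-dimensional \cite{FK}. The weight spaces of this cohomology are the groups $H^1(\mathcal Q,\mathcal O(k))$, which vanish. So, after subtracting $\db$ of a further test function that is independent of $\zeta$ near the slice, $u$ vanishes on the slice. Then $u/\zeta$ is a closed $L^2$ form, as required.
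\end{proof}

\begin{proof}[Proof of Theorem \ref{projector}]
The form $g=\db h$ is closed and orthogonal to $\mathcal K$. Let $u\perp\mathcal K$ solve $\Box u=g$. Then $v=\db^*u$ satisfies $\db v=g$, and we put $\Pi h=h-v$. By Lemma \ref{regularity} and the Sobolev inequality on the cylindrical end,
\[|B^Iv|\le C_I\,y^{-\beta/2}\|\db h\|_{C^l},\qquad l=l(I).\]

Near $\G$, the equation $\partial_{\bar\zeta}v=\partial_{\bar\zeta}h$ expresses the radial derivative of $v$ through its angular derivative and $\db h$. So every ordinary derivative of $v$ obeys a bound of the same form, with the same exponent $\beta/2$. Integrating more than $\beta/2$ times in the radial direction removes the power of $y$. Hence $v\in C^\infty(\D)$, with the stated estimate.

Finally, consider a sequence of geometries converging to that of $P_0$. The proofs of Lemmas \ref{basic}--\ref{regularity} give uniform constants, since the geometry may be allowed to vary along the sequences in the two compactness arguments. It remains to see that $\|u\|^2\le CQ(u)$ uniformly for the late terms. Otherwise there would be unit vectors with $Q\to0$ along a subsequence. A weak limit would be harmonic for $P_0$, and non-zero by Lemma \ref{fredholm}. This contradicts Lemma \ref{vanishing}.
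\end{proof}

\end{document}
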